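\documentclass[11pt]{article}

\usepackage{amsmath, amsthm, amssymb}
\usepackage{fullpage}

\renewcommand\S{{\mathcal S}}
\newcommand\A{{\mathcal A}}
\newcommand\Q{{\mathcal Q}}
\newcommand\HH{{\mathcal H}}
\newcommand\E{{\mathcal E}}
\newcommand\DD{{\mathcal D}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\CC{\mathbb{C}}
\newcommand\Cl{{\rm Cl}}
\newcommand\tM{\widetilde M}
\newcommand\tN{\widetilde N}
\newcommand\Mt{\widetilde M_{\rm top}}
\newcommand\Nt{\widetilde N_{\rm top}}
\DeclareMathOperator\Des{Des}
\DeclareMathOperator\cDes{cDes}
\DeclareMathOperator\SYT{SYT}
\DeclareMathOperator\Hom{Hom}
\DeclareMathOperator\End{End}
\DeclareMathOperator\ch{ch}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
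\newtheorem{remark}[theorem]{Remark}
\newtheorem{claim}[theorem]{Claim}
\newenvironment{ex}{\begin{trivlist}\item[\hskip\labelsep{\bfseries Example.}]}{\end{trivlist}}

\title{Arc Permutations and Products with Cyclic Descent Classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Elizalde and Roichman proved that the set of arc permutations is Schur-positive. This set is a union of products of the cyclic group $C_n$ with inverse cyclic descent classes, and Bloom, Elizalde and Roichman showed that all such products are Schur-positive. We replace $C_n$ by an arbitrary cyclic Schur-positive multiset. The product is Schur-positive whenever the cyclic descent set is not an interval. It is also Schur-positive for intervals, unless the multiset involves a skew shape with the diagonal lengths of a rectangle, and each of these shapes is a true exception. In particular, there are no exceptions in $\S_n$ if and only if $n$ is prime. The proof rests on inequalities for alternating sums of Kronecker coefficients, obtained from a Dirac operator and a cubic element of a Clifford algebra.
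\end{abstract}

\tableofcontents

\section{Introduction}

An {\em arc permutation} lists the elements of $\ZZ_n$ in such a way that, at each step, the elements listed so far form an interval. Elizalde and Roichman~\cite{ER} showed that the descent set has the same distribution on non-unimodal arc permutations as on standard Young tableaux of the shapes $(k,2,1^{n-k-2})$. It follows that the set $\A_n$ of arc permutations is Schur-positive, although it is not closed under Knuth relations.

This theorem has been extended in two directions. The multiset product of a Schur-positive set with an inverse descent class is Schur-positive~\cite{ER2}. Bloom, Elizalde and Roichman~\cite{BER} proved that the product of the cyclic group $C_n$ with an inverse descent class of $\S_{n-1}$ is Schur-positive. Their result implies that $C_n\,cD_K^{-1}$ is Schur-positive for every $K$, where $cD_K$ is the set of permutations with cyclic descent set $K$. Arc permutations arise when $K$ is an interval.

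The group $C_n$ is the basic example of a {\em cyclic Schur-positive} set, one whose cyclic descent sets are distributed like those of the standard tableaux of a list of skew shapes. Here we study $B\,cD_K^{-1}$ for every cyclic Schur-positive multiset $B$ and every $K$. The main result, Theorem~\ref{thm:main}, is stated in Section~\ref{sec:equid}. It involves the {\em thick ribbons}, which are the skew shapes having the same diagonal lengths as a rectangle with at least two rows and two columns.
\begin{itemize}
\item If $K$ is not an interval in $\ZZ_n$, then $B\,cD_K^{-1}$ is Schur-positive.
\item If none of the shapes of $B$ is a thick ribbon, then $B\,cD_K^{-1}$ is Schur-positive for all $K$.
\item Every thick ribbon gives a product that is not Schur-positive.
\end{itemize}
Hence all these products in $\S_n$ are Schur-positive exactly when $n$ is prime (Corollary~\ref{cor:prime}). The case $B=C_n$ contains the equidistribution theorem of~\cite{ER}. A descent class is the union of two cyclic descent classes, so outside the exceptional cases the theorem also splits the products of~\cite{ER2} into two Schur-positive parts, whenever $B$ is cyclic Schur-positive.

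In Section~\ref{sec:equid} the theorem is reduced to inequalities for partial alternating sums of Kronecker coefficients with one hook shape. Section~\ref{sec:dirac} develops the tools, and Section~\ref{sec:kron} proves the inequalities. We use the Dirac operator of Barbasch, Ciubotaru and Trapa~\cite{BCT}. Its kernel in type $A$ was studied by Barbasch and Ciubotaru~\cite{BC} and by Chan~\cite{Chan}, and its relation to Jucys--Murphy elements by Calvert~\cite{Calvert}. The inequalities are immediate when this operator is invertible. The main work, in Propositions~\ref{prop:cubic} and~\ref{prop:homog}, concerns the remaining shapes. Section~\ref{sec:remarks} describes what is left open.

\section{Basic concepts}

Throughout, $n\ge2$ and $[n]=\{1,\dots,n\}$. Permutations are composed from right to left, and products of subsets of $\S_n$ are taken as multisets. The group generated by the cycle $(1,2,\dots,n)$ is denoted by $C_n$. We follow~\cite{Mac} for symmetric functions, and write $*$ for the Kronecker product and $\unlhd$ for the dominance order.

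\subsection{Cyclic Schur-positive sets}

For a multiset $B$ in $\S_n$, let $\Q(B)=\sum_{u\in B}F_{\Des(u)}$, where $F_S$ is Gessel's fundamental quasisymmetric function. The multiset $B$ is {\em Schur-positive} if $\Q(B)$ is a nonnegative combination of Schur functions. Equivalently, $\Des$ has the same distribution on $B$ as on a disjoint union of sets $\SYT(\lambda)$.

Cellini's {\em cyclic descent set}~\cite{Cellini} of $u\in\S_n$ is $\cDes(u)=\{i\in[n]:u(i)>u(i+1)\}$, with indices taken modulo $n$. For $\emptyset\ne K\subsetneq[n]$, let
$$cD_K=\{v\in\S_n:\cDes(v)=K\},\qquad cD_K^{-1}=\{v^{-1}:v\in cD_K\}.$$

A nonempty set $J\subseteq[n]$ cuts the circle $\ZZ_n$ into $|J|$ arcs, with a cut between $j$ and $j+1$ for each $j\in J$. Let $h_J$ be the product of the complete symmetric functions $h_\ell$ over the lengths $\ell$ of these arcs. The {\em affine ribbon Schur function} of Adin, Reiner and Roichman is
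$$\tilde s_K=\sum_{\emptyset\ne J\subseteq K}(-1)^{|K\setminus J|}h_J .$$

\begin{theorem}[\cite{ARR}]\label{thm:ARR}
Let $\theta$ be a skew shape of size $n$ that is not a connected ribbon. There is a map $\cDes$ from $\SYT(\theta)$ to the nonempty proper subsets of $[n]$, with $\cDes(T)\cap[n-1]=\Des(T)$, whose distribution is invariant under rotation of $\ZZ_n$. The number of tableaux with $\cDes(T)=K$ is $\langle s_\theta,\tilde s_K\rangle$.
\end{theorem}

\begin{definition}[\cite{BER}]
Let $\theta_1,\dots,\theta_m$ be skew shapes of size $n$, none of them a connected ribbon. A multiset $B$ in $\S_n$ is {\em cyclic Schur-positive} with shapes $\theta_1,\dots,\theta_m$ if $\cDes$ has the same distribution on $B$ as on $\bigsqcup_i\SYT(\theta_i)$.
\end{definition}

In this case $\Q(B)=\sum_is_{\theta_i}$. Rotating $J$ so that it contains $n$, we see that
\begin{equation}\label{eq:count}
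|\{u\in B:\cDes(u)\subseteq J\}|=\langle\Q(B),h_J\rangle\qquad(\emptyset\ne J\subseteq[n]).
\end{equation}

\begin{ex}
The group $C_n$ is cyclic Schur-positive. Its shape consists of a row of length $n-1$ and a separate cell. More generally, it is shown in~\cite{BER} that every Schur-positive set closed under right multiplication by $C_n$ is cyclic Schur-positive.
\end{ex}

\subsection{Arc permutations}

\begin{claim}\label{claim:arc}
$\A_n=\bigsqcup_{k=1}^{n-1}C_n\,cD_{[k]}^{-1}$, and no element is repeated.
\end{claim}

\begin{proof}
We have $\pi\in\A_n$ if and only if the word $\pi^{-1}$, read around the circle, decreases from $n$ to $1$ and then increases. This says that $\cDes(\pi^{-1})$ is an interval in $\ZZ_n$. Left multiplication by $C_n$ rotates $\cDes(\pi^{-1})$, and each interval of size $k$, with $0<k<n$, is obtained from $[k]$ by exactly one rotation.
\end{proof}

\subsection{Thick ribbons}

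The {\em content} of the cell in row $i$ and column $j$ is $j-i$, and a {\em diagonal} consists of the cells with a given content. For a skew shape $\theta$, let $\rho(\theta)$ be the partition whose $r$th part is the number of diagonals containing at least $r$ cells of $\theta$. If $\mu$ is a partition with Frobenius coordinates $(\alpha_1,\dots,\alpha_d\,|\,\beta_1,\dots,\beta_d)$, then the parts of $\rho(\mu)$ are the diagonal hook lengths $\alpha_r+\beta_r+1$.

\begin{definition}
A skew shape $\theta$ is a {\em thick ribbon} if $\rho(\theta)=\rho(R)$ for a rectangle $R=(\ell^d)$ with $\ell\ge d\ge2$.
\end{definition}

Consecutive parts of $\rho(R)$ differ by $2$. Hence the partitions $\lambda$ with $\rho(\lambda)=\rho(R)$ are
\begin{equation}\label{eq:thick}
\lambda=((d+\alpha)^d,d^{\beta}),\qquad \alpha,\beta\ge0,\quad d+\alpha+\beta=\ell .
\end{equation}

\begin{ex}
The shapes $(4,4)$, $(3,3,2)$, $(3,3,3)/(1)$ and $(2,2,2,2)$ are thick ribbons with $\rho=(5,3)$. The shape $(3,2,1)$ is not a thick ribbon.
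\end{ex}

\section{Equidistribution}\label{sec:equid}

\subsection{The main theorem}

\begin{theorem}\label{thm:main}
Let $B$ be a cyclic Schur-positive multiset in $\S_n$ with shapes $\theta_1,\dots,\theta_m$. For every $\emptyset\ne K\subsetneq[n]$,
\begin{equation}\label{eq:product}
\Q(B\,cD_K^{-1})=\Q(B)*\tilde s_K .
\end{equation}
\begin{itemize}
\item[(i)] If $K$ is not an interval in $\ZZ_n$, then $B\,cD_K^{-1}$ is Schur-positive.
\item[(ii)] If no $\theta_i$ is a thick ribbon, then $B\,cD_K^{-1}$ is Schur-positive for every $K$.
\item[(iii)] If $m=1$ and $\theta_1$ is a thick ribbon, then there is an interval $K$ for which $B\,cD_K^{-1}$ is not Schur-positive.
\end{itemize}
\end{theorem}

Equation~\eqref{eq:product} is proved in Subsection~\ref{sec:product}. The three assertions are reduced in Subsection~\ref{sec:reduction} to Theorem~\ref{thm:kron}, whose proof occupies Sections~\ref{sec:dirac} and~\ref{sec:kron}.

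\begin{corollary}\label{cor:prime}
The product $B\,cD_K^{-1}$ is Schur-positive for all cyclic Schur-positive sets $B\subseteq\S_n$ and all $K$ if and only if $n$ is prime.
\end{corollary}

\begin{proof}
A thick ribbon has composite size, so (ii) applies when $n$ is prime. If $n$ is composite, take a rectangle $R$ of size $n$ that is not a hook. By~\cite[Theorem 1.2]{ARR}, each cyclic descent set occurs in $\S_n$ at least as often as in $\SYT(R)$. Thus some subset of $\S_n$ is cyclic Schur-positive with the single shape $R$, and (iii) applies.
\end{proof}

\begin{ex}
For $B=C_n$, equation~\eqref{eq:product} and Lemma~\ref{lem:hooks} below give $\Q(C_n\,cD_{[k]}^{-1})=s_1s_{(n-k,1^{k-1})}$. By Claim~\ref{claim:arc} and Pieri's rule,
$$\Q(\A_n)=s_{(n)}+s_{(1^n)}+2\sum_{k=2}^{n-1}s_{(k,1^{n-k})}+\sum_{k=2}^{n-2}s_{(k,2,1^{n-k-2})}.$$
The hooks account for the unimodal permutations, and the last sum gives the equidistribution theorem of~\cite{ER}.
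\end{ex}

\begin{ex}
The set $B=\{13524,35241,52413,24135,41352\}$ has shape $(3,2)$. The sets $B\,cD_{[k]}^{-1}$ partition the permutations whose prefixes are arcs of the circular order $1,3,5,2,4$. Each of them is Schur-positive. For instance, $\Q(B\,cD_{[2]}^{-1})=s_{(4,1)}+s_{(3,1,1)}+s_{(2,2,1)}$.

On the other hand, $B=\{1324,3142\}$ has shape $(2,2)$, and
$$B\,cD_{[2]}^{-1}=\{2341,2431,4123,4213\},\qquad \Q(B\,cD_{[2]}^{-1})=s_{(3,1)}+s_{(2,1,1)}-s_{(2,2)}.$$
\end{ex}

\subsection{The product formula}\label{sec:product}

The argument below is a form of the fact that cyclic descent classes span a module over Solomon's descent algebra, due to Moszkowski~\cite{Mo} and to Aguiar and Petersen~\cite{AP}; see also~\cite{AGRR}.

\begin{proof}[Proof of equation~\eqref{eq:product}]
Fix a nonempty $J\subseteq[n]$ and a composition $\nu$ of $n$. Divide the positions $1,\dots,n$ into consecutive blocks of sizes $\nu_1,\nu_2,\dots$. We count the pairs $(u,v)\in B\times\S_n$ such that $\cDes(v)\subseteq J$ and $\pi=uv^{-1}$ increases on each block.

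The letter $u(i)$ occupies position $v(i)$ in $\pi$. Let $w_i$ be the index of the block containing this position. For fixed $u$, the permutations $\pi$ that increase on each block correspond bijectively to the words $w$ of weight $\nu$. We have $v(i)>v(i+1)$ if and only if either $w_i>w_{i+1}$, or $w_i=w_{i+1}$ and $i\in\cDes(u)$. So $\cDes(v)\subseteq J$ means that $w$ weakly increases along each arc of $J$, and that
$$\cDes(u)\subseteq J(w):=J\cup\{i:w_i\ne w_{i+1}\}.$$
By~\eqref{eq:count}, the number of pairs is $\sum_w\langle\Q(B),h_{J(w)}\rangle$, summed over the words of weight $\nu$ that weakly increase along the arcs.

These words correspond to the nonnegative integer matrices $(m_{ij})$ whose row sums are the arc lengths and whose column sums are the $\nu_j$, and $h_{J(w)}=\prod h_{m_{ij}}$. The sum of these products is $h_J*h_\nu$, by the usual rule for tensor products of permutation modules. Thus the number of pairs is $\langle\Q(B)*h_J,h_\nu\rangle$. By inclusion-exclusion over $J\subseteq K$, the two sides of~\eqref{eq:product} have the same coefficient of $x^\nu$.
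\end{proof}

\subsection{Reduction to Kronecker coefficients}\label{sec:reduction}

The hook coefficients in the next lemma are known~\cite{McN,ARR}. We include the short computation.

\begin{lemma}\label{lem:hooks}
Let $|K|=k$. The difference
$$\tilde s_K-\sum_{i=0}^{k-1}(-1)^{k-1-i}s_{(n-i,1^i)}$$
is zero if $K$ is an interval. Otherwise it is Schur-positive and contains $s_{(n-k,2,1^{k-2})}$.
\end{lemma}

\begin{proof}
Since $\sum_i\langle h_J,s_{(n-i,1^i)}\rangle q^i=(1+q)^{|J|-1}$, the hook coefficients of $\tilde s_K$ have generating function $(q^k-(-1)^k)/(1+q)$. So the difference contains no hooks. Its other coefficients are nonnegative by Theorem~\ref{thm:ARR}. They vanish for $K=[k]$, and hence for all intervals, because a tableau of straight shape with descent set $[k]$ is a hook.

Suppose that $K$ is not an interval. Then $2\le k\le n-2$, and the number $r$ of arcs of $K$ of length at least $2$ satisfies $r\ge2$. The shape $(n-k,2,1^{k-2})$ has $k$ rows, so only the term $h_K$ contributes to its coefficient. This Kostka number equals $r-1$.
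\end{proof}

For a skew shape $\theta$ and a partition $\mu$, both of size $n$, define
\begin{align*}
g_i(\theta,\mu)&=\langle s_\theta*s_\mu,s_{(n-i,1^i)}\rangle, &
a_k(\theta,\mu)&=\sum_{i=0}^k(-1)^{k-i}g_i(\theta,\mu),\\
b_k(\theta,\mu)&=\langle s_\theta*s_\mu,s_{(n-k,2,1^{k-2})}\rangle .
\end{align*}

\begin{theorem}\label{thm:kron}
Suppose that $\theta$ is not a connected ribbon.
\begin{itemize}
\item[(i)] $a_{k-1}(\theta,\mu)+b_k(\theta,\mu)\ge0$ for $2\le k\le n-2$.
\item[(ii)] $a_k(\theta,\mu)\ge0$ for all $k$, unless $\theta$ is a thick ribbon and $\rho(\mu)=\rho(\theta)$.
\item[(iii)] If $\rho(\theta)=\rho(R)$, where $R=(\ell^d)$ and $\ell\ge d\ge2$, then $a_k(\theta,R)<0$ for some $k\le n-2$.
\end{itemize}
\end{theorem}

Kronecker coefficients are nonnegative. By Lemma~\ref{lem:hooks}, the coefficient of $s_\mu$ in $s_\theta*\tilde s_K$ therefore equals $a_{k-1}(\theta,\mu)$ if $K$ is an interval of size $k$, and is at least $a_{k-1}(\theta,\mu)+b_k(\theta,\mu)$ for any other $K$ of size $k$. So each part of Theorem~\ref{thm:main} follows from the same part of Theorem~\ref{thm:kron}.

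\section{A Dirac operator}\label{sec:dirac}

\subsection{Hecke--Clifford modules}

Let $\Cl$ be the complex algebra with generators $c_1,\dots,c_n$ and relations $c_i^2=1$ and $c_ic_j=-c_jc_i$ for $i\ne j$. The group $\S_n$ permutes the generators. We identify their span with $\CC^n$, and $\Cl$ with the graded space $\wedge\CC^n$, the monomials being orthonormal. Left multiplication by $c_i$ is then the self-adjoint operator $(c_i\wedge\cdot)+\iota_i$, where $\iota_i$ is contraction.

Let $\gamma=\sum_ic_i$, and let $V$ be its orthogonal complement in $\CC^n$. The subalgebra generated by $V$ is $\wedge V$, and $\wedge^iV$ is the Specht module of shape $(n-i,1^i)$.

The {\em Hecke--Clifford algebra} $\HH$ is generated by $\S_n$ and a second set of Clifford generators $\bar c_i$, with $w\bar c_i=\bar c_{w(i)}w$. For an $\HH$-module $Y$, let $\ch Y$ be the Frobenius characteristic of its restriction to $\S_n$. The coefficient of $x^\nu$ in $\ch Y$ is the dimension of the space $Y^{\S_\nu}$ fixed by the Young subgroup $\S_\nu$. We use the following results of Sergeev~\cite{Ser} and Nazarov~\cite{Naz}; see~\cite[Sections 3 and 7]{WW} for an exposition.

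\begin{theorem}\label{thm:HC}
The algebra $\HH$ is semisimple. Each finite-dimensional $\HH$-module has a decomposition $Y=\bigoplus_\sigma Y[\sigma]$, indexed by the strict partitions of $n$ and respected by homomorphisms, with the following properties.
\begin{itemize}
\item[(i)] If $Y[\sigma]\ne0$, then $\ch Y[\sigma]$ is a positive multiple of the Schur $P$-function $P_\sigma$.
\item[(ii)] Let $X_k=\sum_{j<k}(1+\bar c_j\bar c_k)(j,k)$. Then $\sum_kX_k^2$ acts on $Y[\sigma]$ as $\frac13\sum_r(\sigma_r^3-\sigma_r)$.
\end{itemize}
\end{theorem}

Recall that $P_\sigma$ is $m_\sigma$ plus a nonnegative combination of the $m_\nu$ with $\nu\lhd\sigma$.

Let $N$ be the Specht module of a skew shape $\theta$, in Young's orthogonal form. The space $\tN=\Cl\otimes N$ is an $\HH$-module: $\S_n$ acts diagonally, and $\bar c_i$ is right multiplication by $c_i$. If $M$ is a second such module, every $\S_n$-invariant element of $\Cl\otimes\Hom(M,N)$ defines, by left multiplication, an $\HH$-homomorphism $\tM\to\tN$. This homomorphism is zero only for the zero element.

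The function $\ch\tN$ is the supersymmetric Schur function $s_\theta(x/x)$, so it enumerates {\em marked tableaux} of shape $\theta$~\cite[I.5, Ex.~23]{Mac}. These are fillings by $1'<1<2'<2<\cdots$ that weakly increase along rows and columns, with no $r$ repeated in a column and no $r'$ repeated in a row. The cells containing $r$ or $r'$ form a union of ribbons, and each connected component can be marked in two ways.

\begin{lemma}\label{lem:top}
If $\tN[\sigma]\ne0$, then $\sigma\unlhd\rho(\theta)$. The component $\Nt:=\tN[\rho(\theta)]$ is nonzero and contains all vectors fixed by $\S_{\rho(\theta)}$. If $\theta$ is a partition with $d$ diagonal hooks, then $\ch\Nt=2^dP_{\rho(\theta)}$.
\end{lemma}

\begin{proof}
In a marked tableau, the entries that are at most $r$ occupy at most $r$ cells of each diagonal. So every weight is dominated by $\rho(\theta)$. The weight $\rho(\theta)$ is obtained exactly when the $r$th cell of each diagonal contains $r$ or $r'$, for all $r$. Such tableaux exist, and there are $2^d$ of them when $\theta$ is a partition. Now apply Theorem~\ref{thm:HC}(i).
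\end{proof}

\subsection{The operator and its kernel}

Let $x_i$ be the operator on $N$ that multiplies each standard tableau by the content of the cell containing $i$. With $w=(i,i+1)$, we have $x_{i+1}=wx_iw+w$, and $w$ commutes with the other $x_j$. It follows that the symmetric operators
$$y_i=2x_i-\sum_{j<i}(i,j)+\sum_{j>i}(i,j)$$
satisfy $wy_iw^{-1}=y_{w(i)}$ for all $w\in\S_n$. Their sum is a scalar, which we write as $n\bar y$. If $\theta$ is a partition, then $x_i$ is the Jucys--Murphy element $\sum_{j<i}(i,j)$, and $y_i=\sum_{j\ne i}(i,j)$.

The {\em Dirac operator} of $N$ is the invariant element
$$\DD=\DD_N=\sum_ic_i\otimes(y_i-\bar y)\ \in\ V\otimes\End N .$$
It is self-adjoint on $\tN$. We also write $\widehat\DD=\sum_ic_i\otimes y_i=\DD+\bar y\gamma$, so that $\widehat\DD^2=\DD^2+n\bar y^2$. Call $\theta$ {\em singular} if $\DD$ is not invertible. The formula for $\widehat\DD^2$ in the next proof is the type $A$ case of the one in~\cite{BCT}.

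\begin{lemma}\label{lem:kernel}
If $\theta$ is singular, then $\ker\DD=\Nt$.
\end{lemma}

\begin{proof}
Let $t_{jk}=(c_j-c_k)\otimes(j,k)$, $t_k=\sum_{j<k}t_{jk}$ and $t=\sum_kt_k$. For $f\in\Cl$ of degree $p$, and $w=(j,k)$, we have $(c_j-c_k)f=(-1)^p\,w(f)\,(c_j-c_k)$. This has two consequences.

First, $t_{jk}$ anticommutes with every odd element of $\Cl\otimes\End N$ that is fixed by $(j,k)$. Hence $t$ anticommutes with $\widehat\DD$, and the $t_k$ anticommute with each other.

Second, $t_k$ acts on $\tN$ as $-\bar c_kX_k\epsilon$, where $\epsilon$ is multiplication by $(-1)^p$ in degree $p$. Since $\bar c_k$ anticommutes with $X_k$ and with $\epsilon$, we get $t_k^2=X_k^2$.

Squaring the identity $\widehat\DD-t=2\sum_ic_i\otimes x_i$ now gives
$$\widehat\DD^2=4\sum_ix_i^2-\sum_kX_k^2 .$$
The first sum is a scalar. By Theorem~\ref{thm:HC}(ii), $\DD^2$ acts on $\tN[\sigma]$ as a constant minus $\frac13\sum_r\sigma_r^3$. This number is nonnegative for $\sigma=\rho(\theta)$, because $\DD$ is self-adjoint. It is strictly larger for $\sigma\lhd\rho(\theta)$, by convexity.
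\end{proof}

\begin{remark}\label{rem:rect}\rm
For a rectangle, $y_n=x_n$ is a scalar, and so all the $y_i$ are equal. Thus $\DD=0$ and $\tN=\Nt$.
\end{remark}

\subsection{A cubic element}

For distinct $i,j,k$, let $A_{ijk}=(i,j,k)-(i,k,j)$, and let $A_{ijk}=0$ otherwise. Define
$$\widehat\eta=\sum_{i<j<k}c_ic_jc_k\otimes A_{ijk},\qquad
\Omega=\sum_i\sum_{j<k}c_jc_k\otimes A_{ijk},\qquad
\eta=\widehat\eta-\tfrac1n\gamma\,\Omega .$$
Since $\widehat\eta\gamma+\gamma\widehat\eta=2\Omega$, the invariant element $\eta$ is the orthogonal projection of $\widehat\eta$ to $\wedge^3V\otimes\End N$. It is modeled on the invariant cubic element in the Clifford algebra of a semisimple Lie algebra~\cite{Kostant}.

\begin{proposition}\label{prop:cubic}
Let $N$ be the Specht module of a singular partition $\mu=(\alpha_1,\dots,\alpha_d\,|\,\beta_1,\dots,\beta_d)$.
\begin{itemize}
\item[(i)] $\alpha_r-\beta_r=\bar y$ for all $r$.
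\item[(ii)] If $\mu$ is not a hook, then $\eta$ is injective on $\Nt$.
\end{itemize}
\end{proposition}

\begin{proof}
Let $\rho=\rho(\mu)$ and $G=\S_\rho$, with orbits $I_1,\dots,I_d$ on $[n]$. We compute the action of our operators on $\tN^G$, at first without assuming that $\mu$ is singular.

Let $\gamma_r=\sum_{i\in I_r}c_i$, and let $\gamma_S=\prod_{r\in S}\gamma_r$ for $S\subseteq[d]$. Let $V_r$ be the space of vectors in $V$ supported on $I_r$, and let $\Cl'$ be the algebra generated by all the $V_r$. Then $\Cl=\bigoplus_S\gamma_S\Cl'$. Since $\dim\tN^G=2^d$ by Lemma~\ref{lem:top}, the space $(\Cl'\otimes N)^G$ is spanned by a single real unit vector $z$, and the vectors $\gamma_Sz$ form a basis of $\tN^G$. By uniqueness, $z$ is homogeneous in each $V_r$.

Let $N_0$ be the span of the standard tableaux in which $I_r$ fills the $r$th diagonal hook, for all $r$. We claim that $z\in\Cl'\otimes N_0$ and that
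\begin{equation}\label{eq:cross}
\sum_{i\in I_r}(i,j)\ \text{ annihilates } N_0\qquad\text{for all } j\in I_{r+1}\cup\dots\cup I_d .
\end{equation}
Indeed, the constituents of $\wedge V_1$ are hooks, and the only hook of size $\rho_1$ inside $\mu$ is the first diagonal hook. So $z$ involves only tableaux in which $I_1$ fills this hook. On their span, the sum in~\eqref{eq:cross} with $r=1$ and $j=\rho_1+1$ is the operator $x_j$, which vanishes because the cell $(2,2)$ has content $0$. This span is stable under the permutations of $[n]\setminus I_1$, so the same holds for every $j\notin I_1$. The remaining cells form a straight shape, and the claim follows by induction.

Write an odd invariant element of $\Cl\otimes\End N$ as $\sum_S\gamma_SF_S$, with $F_S\in(\Cl'\otimes\End N)^G$. Each $F_Sz$ is a multiple of $z$, and it is zero by parity when $|S|$ is even. So the element acts on $\tN^G$ as $\sum_{|S|\text{ odd}}\langle F_Sz,z\rangle\gamma_S$. For $\widehat\eta$ and $|S|=3$, the operator $F_S$ is a real combination of the skew-symmetric operators $A_{ijk}$, so $\langle F_Sz,z\rangle=0$. Hence there are real numbers $\delta_r$ and $\kappa_r$ such that
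$$\widehat\DD=\sum_r\delta_r\gamma_r,\qquad \widehat\eta=\sum_r\kappa_r\gamma_r\qquad\text{on }\tN^G .$$
Taking anticommutators with $\gamma_r$, we obtain
\begin{equation}\label{eq:coeffs}
\rho_r\delta_r=\sum_{i\in I_r}\langle y_iz,z\rangle,\qquad
\rho_r\kappa_r=\sum_{i\in I_r}\sum_{j<k}\langle(c_jc_k\otimes A_{ijk})z,z\rangle .
\end{equation}
By~\eqref{eq:cross}, the first sum is twice the sum of the contents of the $r$th diagonal hook, namely $(\alpha_r-\beta_r)\rho_r$. So $\delta_r=\alpha_r-\beta_r$. If $\mu$ is singular, then $\DD z=0$, which gives (i). The same computation shows that $\DD z=0$ whenever $\mu$ is a hook.

We turn to (ii). Since $y_j-(j,k)$ commutes with $y_k$, we have $[y_j,y_k]=(y_j-y_k)(j,k)=\sum_iA_{ijk}$. Thus $\widehat\DD^2=\sum_iy_i^2+\Omega$. Using $\bar y=\alpha_1-\beta_1$, this can be written as
\begin{equation}\label{eq:omega}
\Omega+n\alpha_1\beta_1=\DD^2+\sum_i(\alpha_1-y_i)(y_i+\beta_1).
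\end{equation}
The last sum is central in the group algebra, so it is a scalar. The eigenvalues of $y_i$ are the contents of the corners of $\mu$. They all lie in $[-\beta_1,\alpha_1]$, and one of them lies in the interior if and only if $\mu$ is not a hook. So the scalar is zero for a hook and positive otherwise. In case (ii), $\Omega$ therefore acts on $\Nt$ as a number $\omega>-n\alpha_1\beta_1$.

Now we evaluate $\rho_1\kappa_1$ from~\eqref{eq:coeffs}. The terms with exactly one of $j,k$ in $I_1$ vanish, because they change the parity of the degree in the generators indexed by $I_1$. The terms with $j,k\notin I_1$ vanish by~\eqref{eq:cross}, because
$$\sum_{i\in I_1}A_{ijk}=(j,k)\sum_{i\in I_1}\big((i,k)-(i,j)\big).$$
The remaining terms form the operator $\Omega$ of the group $\S_{\rho_1}$. As a $G$-module, $N_0$ is the tensor product of the Specht modules of the diagonal hooks, and $z$ is the product of the corresponding vectors for these hooks. Applying~\eqref{eq:omega} to the first hook, we get $\rho_1\kappa_1=-\rho_1\alpha_1\beta_1$. Hence $\kappa_1<\omega/n$.

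It follows that $\eta=\sum_r(\kappa_r-\omega/n)\gamma_r$ is invertible on $\tN^G$, since its square is the positive number $\sum_r\rho_r(\kappa_r-\omega/n)^2$. The kernel of $\eta$ on $\Nt$ is an $\HH$-submodule. If it were nonzero, it would contain a nonzero $G$-fixed vector, by Theorem~\ref{thm:HC}(i).
\end{proof}

\subsection{Homogeneous elements of the kernel}

The next proposition is the step that fails for rectangles.

\begin{proposition}\label{prop:homog}
Let $M$ and $N$ be the Specht modules of singular partitions $\lambda$ and $\mu$ with $\rho(\lambda)=\rho(\mu)$, neither of which is a rectangle. If $f\in\wedge^k\CC^n\otimes\Hom(M,N)$ is invariant and $\DD_Nf=0$, then $f=0$.
\end{proposition}

\begin{proof}
Let $\rho=\rho(\mu)$ have $d$ parts. By Proposition~\ref{prop:cubic}(i), both shapes satisfy
$$\alpha_r-\alpha_{r+1}=\beta_r-\beta_{r+1}=(\rho_r-\rho_{r+1})/2\qquad(r<d).$$
If one of these differences is at least $2$, fix such an $r$. Otherwise take $r=d$; in this case $\alpha_d,\beta_d\ge1$ for both shapes, as they are not rectangles. In either case, the two ends of the $r$th diagonal hook are distinct corners, both in $\lambda$ and in $\mu$. Let $\sigma$ be the strict partition obtained from $\rho$ by moving a cell from row $r$ to row $r+1$.

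Make $\CC^n\otimes\Nt$ an $\HH$-module, with $\S_n$ acting diagonally and the $\bar c_i$ acting on the second factor. Consider the homomorphism
$$L_N:\CC^n\otimes\Nt\longrightarrow\tN,\qquad c_j\otimes z\longmapsto c_jz .$$
We show that $L_N$ is bijective on the components indexed by $\sigma$, and that these are nonzero.

\medskip\noindent{\em Dimensions.}
A marked tableau of shape $\mu$ and weight $\sigma$ has $i$ or $i'$ throughout the $i$th diagonal hook, for every $i$, except that one end of the $r$th hook contains $r+1$ or $(r+1)'$. There are two choices for this end, and then $d+1$ ribbons to mark. So the coefficient of $x^\sigma$ in $\ch\tN$ is $2^{d+2}$. Its coefficient in $P_\rho$ is $2$, corresponding to the two markings of the last cell in row $r$ of the shifted diagram. No partition lies strictly between $\sigma$ and $\rho$, and so
$$\ch\tN[\sigma]=(2^{d+2}-2\cdot2^d)P_\sigma=2^{d+1}P_\sigma .$$

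Next, $\ch(\CC^n\otimes Y)=p_1\frac{\partial}{\partial p_1}\ch Y$ for any $Y$. With $Q_\tau=2^{\ell(\tau)}P_\tau$, the branching rules~\cite[III.8]{Mac} state that $\frac{\partial}{\partial p_1}Q_\rho=2\sum Q_\tau$ and $p_1P_\tau=\sum P_{\tau^+}$. The sums run over the strict partitions obtained by removing a cell from $\rho$ and by adding a cell to $\tau$, respectively. Exactly one $\tau$ lies inside both $\rho$ and $\sigma$, and it has $d$ parts. Since $\ch\Nt=Q_\rho$, we get
\begin{equation}\label{eq:branch}
\ch\,(\CC^n\otimes\Nt)[\sigma]=2^{d+1}P_\sigma .
\end{equation}

\medskip\noindent{\em Surjectivity.}
Let $W$ be the superspace $\CC^{d+1}\otimes\CC^{1|1}$. By~\cite{BR,Ser}, $(W^{\otimes n}\otimes N)^{\S_n}$ is an irreducible $\mathfrak{gl}(W)$-module. Since $(\CC^{1|1})^{\otimes n}=\wedge\CC^n$, its elements are the equivariant families $(z_w)$ of vectors of $\tN$, indexed by the words $w\in[d+1]^n$. Grade this module by the weight of $w$. The members of a family of weight $\rho$ lie in $\Nt$, and every vector of $\tN^{\S_\sigma}$ belongs to a family of weight $\sigma$.

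Let $E_{ij}$ be the matrix units on $\CC^{d+1}$, and let $\phi\in\End\CC^{1|1}$. The part of weight $\rho$ is killed by $E_{ij}\otimes\phi$ for $i<j$, and is preserved for $i=j$. By irreducibility and the Poincar\'e--Birkhoff--Witt theorem, the part of weight $\sigma$ is spanned by its images under the operators $E_{r+1,r}\otimes\phi$.

The action of $\phi$ on the $j$th factor of $(\CC^{1|1})^{\otimes n}$ lies in the algebra generated by $c_j\wedge\cdot$ and $\iota_j$. This algebra is spanned by $1$, $\bar c_j\epsilon$, $c_j$ and $c_j\bar c_j\epsilon$, where $\epsilon$ is the parity operator. The space $\Nt=\ker\DD$ is stable under $\bar c_j$ and $\epsilon$. Therefore
$$\tN^{\S_\sigma}\subseteq\Nt+\sum_jc_j\Nt=\Nt+\operatorname{im}L_N .$$
The quotient of $\tN$ by this submodule has no nonzero $\S_\sigma$-fixed vector, so it has no component indexed by $\sigma$. Thus $L_N$ maps onto $\tN[\sigma]$. By the dimension count, it is bijective on the $\sigma$-components. The same is true of $L_M$ and of its adjoint $L_M^*$.

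\medskip\noindent{\em Conclusion.}
By Lemma~\ref{lem:kernel}, the homomorphism $f$ maps $\Mt$ into $\Nt$ and kills the other components of $\tM$. Since $f$ has degree $k$,
$$L_N\,(1\otimes f)\,L_M^*=\sum_jc_jfc_j=(-1)^k(n-2k)f .$$
The right side vanishes on $\tM[\sigma]$. So $1\otimes f$ vanishes on $(\CC^n\otimes\Mt)[\sigma]$, that is, $(\CC^n\otimes f\Mt)[\sigma]=0$. If $f$ were nonzero, $\ch(f\Mt)$ would be a positive multiple of $P_\rho$, and the computation of~\eqref{eq:branch} would show that this component is nonzero.
\end{proof}

\section{Alternating sums of Kronecker coefficients}\label{sec:kron}

Let $M$ and $N$ be the Specht modules of shapes $\theta$ and $\mu$. Put
$$\E^i=(\wedge^iV\otimes\Hom(M,N))^{\S_n},\qquad \E=\bigoplus_i\E^i,\qquad \E_k=\E^k\oplus\E^{k-2}\oplus\E^{k-4}\oplus\cdots .$$
Then $\dim\E^i=g_i(\theta,\mu)$, and so
$$a_k(\theta,\mu)=\dim\E_k-\dim\E_{k-1}.$$
The elements $\DD=\DD_N$ and $\eta$ act on $\E$ by left multiplication. The first is self-adjoint and maps $\E_{k-1}$ to $\E_k$. The second maps $\E_{k-1}$ to $\E_{k+2}$.

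\subsection{Shapes other than rectangles}

\begin{lemma}\label{lem:generic}
If $a_k(\theta,\mu)<0$ for some $k$, then $\theta$ and $\mu$ are singular and $\rho(\theta)=\rho(\mu)$.
\end{lemma}

\begin{proof}
There is a nonzero $f\in\E_{k-1}$ with $\DD f=0$. By Lemma~\ref{lem:kernel}, $\mu$ is singular and $f$ is a nonzero homomorphism from $\tM$ to $\Nt$. Lemma~\ref{lem:top} gives $\rho(\mu)\unlhd\rho(\theta)$. Both lemmas hold for skew shapes, so the argument also applies with $M$ and $N$ interchanged.
\end{proof}

\begin{proposition}\label{prop:nonrect}
Let $\lambda$ and $\mu$ be partitions of $n$ that are neither hooks nor rectangles. Then $a_k(\lambda,\mu)\ge0$ for all $k$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:generic}, we may assume that both shapes are singular and that $\rho(\lambda)=\rho(\mu)$. Let $Z$ be the kernel of $\DD$ on $\E_{k-1}$. For $f\in Z$, let $\varphi(f)\in\E_k$ be obtained from $\eta f\in\E_{k+2}$ by deleting its component of degree $k+2$.

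Suppose that $f\ne0$. The image of $f$ lies in $\Nt$, which $\eta$ preserves, so $\DD\eta f=0$. By Proposition~\ref{prop:cubic}(ii), $\eta f\ne0$. By Proposition~\ref{prop:homog}, $\eta f$ is not homogeneous. Hence $\varphi(f)\ne0$, and $\varphi$ is injective.

For every $f'\in\E_{k-1}$ we have
$$\langle\varphi(f),\DD f'\rangle=\langle\eta f,\DD f'\rangle=\langle\DD\eta f,f'\rangle=0 .$$
So $\varphi(Z)$ and $\DD\E_{k-1}$ are orthogonal subspaces of $\E_k$, and their dimensions add up to $\dim\E_{k-1}$.
\end{proof}

\subsection{Rectangles}

For rectangles the numbers $a_k$ can be negative. The case $\lambda=R$ of the following formula appears in~\cite{PP}.

\begin{lemma}\label{lem:rect}
Let $R=(\ell^d)$ and $\lambda=((d+\alpha)^d,d^\beta)$ be as in~\eqref{eq:thick}. Then
$$\sum_ig_i(\lambda,R)\,q^i=q^{d\beta}(1+q^3)(1+q^5)\cdots(1+q^{2d-1}).$$
\end{lemma}

\begin{proof}
By Pieri's rule and Frobenius reciprocity, $(1+q)$ times the left side equals
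$$\sum_k\langle s_\lambda*s_R,h_{n-k}e_k\rangle q^k=\sum_{\sigma,\tau}c^R_{\sigma\tau}\,c^\lambda_{\sigma\tau'}\,q^{|\tau|}.$$
The Littlewood--Richardson coefficient $c^R_{\sigma\tau}$ is $1$ if $\sigma$ and $\tau$ are complementary in $R$, and $0$ otherwise. In two sets of $d$ variables, the factorization formula of~\cite{BR} and the dual Cauchy identity give
$$\sum_{\sigma,\tau}c^\lambda_{\sigma\tau'}s_\sigma(x)s_\tau(y)=\prod_ix_i^\alpha\prod_jy_j^\beta\prod_{i,j}(x_i+y_j)=\sum_{\kappa\subseteq(d^d)}s_{(\alpha^d)+\kappa^c}(x)\,s_{(\beta^d)+\kappa'}(y),$$
where $\kappa^c$ is the complement of $\kappa$ in the square. The two shapes on the right are complementary in $R$ exactly when $\kappa=\kappa'$. Self-conjugate partitions in the square have generating function $\prod_{i=1}^d(1+q^{2i-1})$.
\end{proof}

The deficit is always covered by a single shape of the form hook plus one box.

\begin{proposition}\label{prop:nearhook}
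For $R$ and $\lambda$ as in~\eqref{eq:thick} and $2\le k\le n-2$, we have $a_{k-1}(\lambda,R)+b_k(\lambda,R)\ge0$.
\end{proposition}

\begin{proof}
Take $\theta=\lambda$ and $\mu=R$. By Lemma~\ref{lem:generic}, we may assume that $\lambda$ is singular. We identify $\wedge V$ with $\wedge\CC^n$ modulo $\gamma$. Consider the induced module
$$U=\bigoplus_{i=1}^n\wedge^{k-1}\big(\CC^n/\langle c_i,\gamma\rangle\big).$$
Its characteristic is $s_1s_{(n-k,1^{k-1})}$, so it is the direct sum of $\wedge^{k-1}V$, $\wedge^kV$ and the Specht module of shape $(n-k,2,1^{k-2})$. The map $v\mapsto(\iota_iv)_i$ from $\wedge^k\CC^n$ to $U$ is injective, because it is nonzero on each of the two non-isomorphic irreducible summands $\gamma\wedge(\wedge^{k-1}V)$ and $\wedge^kV$. Therefore $b_k(\lambda,R)$ is the codimension in $(U\otimes\Hom(M,N))^{\S_n}$ of the subspace of all $(\iota_iv)_i$, where $v\in\wedge^k\CC^n\otimes\Hom(M,N)$ is invariant.

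Let $\xi_i=\sum_{j\ne i}c_j\otimes(i,j)$, and define
$$\Psi:(U\otimes\Hom(M,N))^{\S_n}\longrightarrow\E^{k+1},\qquad (z_i)_i\longmapsto\sum_ic_i\wedge\xi_i\wedge z_i \pmod\gamma .$$
We claim that $\Psi$ vanishes on the above subspace. The transposition $(i,j)$ acts on $\wedge\CC^n$ as $1-(c_i-c_j)\wedge(\iota_i-\iota_j)$, and by invariance this operator sends $(i,j)\circ v$ to $v\circ(i,j)$. Hence
$$(c_i+c_j)\wedge\big((i,j)\circ v-v\circ(i,j)\big)=-2\,c_i\wedge c_j\wedge(\iota_i-\iota_j)\big((i,j)\circ v\big).$$
Summing over $i<j$ gives
$$\Psi((\iota_iv)_i)=-\tfrac12\sum_ic_i\wedge(y_i\circ v-v\circ y_i).$$
By Remark~\ref{rem:rect}, $\DD_Nv=0$ and $\tN=\Nt$. The latter implies that $v$ kills all components of $\tM$ other than $\Mt=\ker\DD_M$, so $v\DD_M=0$. The terms of degree $k+1$ in these two equations say that $\sum_ic_i\wedge(y_i\circ v)$ and $\sum_ic_i\wedge(v\circ y_i)$ are multiples of $\gamma\wedge v$. This proves the claim, and so $\Psi$ has rank at most $b_k(\lambda,R)$.

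For $f\in\E^{k-2}$, the identity $(i,j)(i,l)=(i,l,j)$ gives $\Psi((\xi_i\wedge f)_i)=-3\,\eta\wedge f$. Thus the map $f\mapsto\eta\wedge f$ on $\E^{k-2}$ also has rank at most $b_k(\lambda,R)$.

Finally, multiplication by $\eta$ is an injection from $\E_{k-2}$ to $\E^{k+1}\oplus\E_{k-1}$, by Proposition~\ref{prop:cubic}(ii). Its first component is the projection to $\E^{k-2}$ followed by $f\mapsto\eta\wedge f$. It follows that $\dim\E_{k-2}\le b_k(\lambda,R)+\dim\E_{k-1}$.
\end{proof}

\subsection{Proof of the inequalities}

\begin{proof}[Proof of Theorem~\ref{thm:kron}]
We begin with (i) and (ii). Since $b_k\ge0$, Lemma~\ref{lem:generic} allows us to assume that $\rho(\theta)=\rho(\mu)$.

Suppose that $\mu$ is a hook. Then $\theta$ contains no $2\times2$ square, and since it is not a connected ribbon, it is disconnected. So $M$ is induced from a subgroup $\S_j\times\S_{n-j}$ with $0<j<n$. The restriction of $V$ to this subgroup is the direct sum of a module $V'$ and the trivial module. Hence $\sum_{i\le k}(-1)^{k-i}\wedge^iV$ restricts to $\wedge^kV'$, and $a_k(\theta,\mu)\ge0$ by Frobenius reciprocity.

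Suppose that $\mu$ is not a hook. The numbers $a_k$ and $b_k$ are additive over the Schur functions $s_\lambda$ occurring in $s_\theta$. By Lemma~\ref{lem:generic} and Proposition~\ref{prop:nonrect}, $a_k(\lambda,\mu)\ge0$ unless $\rho(\lambda)=\rho(\mu)$ and one of $\lambda,\mu$ is a rectangle. In that event $\theta$ is a thick ribbon, which proves (ii). For these remaining pairs, (i) is Proposition~\ref{prop:nearhook}, after interchanging $\lambda$ and $\mu$ or transposing both if necessary. These operations do not change $s_\lambda*s_\mu$.

For (iii), Lemma~\ref{lem:top} shows that every $s_\lambda$ occurring in $s_\theta$ satisfies $\rho(\lambda)\unlhd\rho(R)$, with equality at least once. If the inequality is strict, then all $g_i(\lambda,R)$ vanish, by Lemma~\ref{lem:top} and Remark~\ref{rem:rect}. Otherwise $\lambda$ has the form~\eqref{eq:thick}, and Lemma~\ref{lem:rect} gives
\begin{equation}\label{eq:neg}
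\sum_ka_k(\lambda,R)\,q^k=q^{d\beta}(1-q+q^2)\prod_{i=3}^d(1+q^{2i-1}).
\end{equation}
Take the least $\beta$ that occurs. Since $d\ge2$, the other values of $\beta$ do not contribute to the coefficient of $q^{d\beta+1}$. Hence $a_{d\beta+1}(\theta,R)<0$, and $d\beta+1\le n-d^2+1\le n-2$.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\section{Further aspects}\label{sec:remarks}

Theorem~\ref{thm:main} does not decide every case in which $K$ is an interval and a thick ribbon is among the shapes of $B$, since other shapes may cancel the negative terms. By Theorem~\ref{thm:kron}(ii), only the coefficients of the partitions~\eqref{eq:thick} need to be examined. If $B$ has a single shape $\lambda$ of the form~\eqref{eq:thick}, the coefficient of $s_R$ is given explicitly by~\eqref{eq:neg}.

For $B=C_n$, the theorem of~\cite{BER} splits $B\,cD_K^{-1}$ further, into one Schur-positive set for each maximal interval of $K$. That refinement is not a consequence of Theorem~\ref{thm:main}.

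The equidistribution for arc permutations has a bijective proof~\cite{ER}, whereas the argument given here is algebraic. Blasiak~\cite{Blasiak} found a combinatorial rule for the numbers $g_i(\lambda,\mu)$.

\begin{question}
Is there a matching on the tableaux in Blasiak's rule that proves Proposition~\ref{prop:nonrect}?
\end{question}

\end{document}
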